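\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,times}
\allowdisplaybreaks
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\def\lam{\lambda}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\PT{$\mathcal{PT}$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Regularity and Maximal Amplitude of Rational Solitons of Every Order in the Parity-Time-Symmetric Nonlocal Nonlinear Schr\"odinger Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N$th-order rational solutions of the defocusing nonlocal nonlinear Schr\"odinger (NLS) equation on a continuous wave of amplitude $\rho$. The imaginary parts of their parameters define a Stieltjes continued fraction with coefficients $c_1,\dots,c_N$. We prove that if these coefficients have one sign, then the solution is globally smooth and differs from its background by at most $\rho|c_1+\dots+c_N|$. When the higher flows of the nonlocal hierarchy are included, the sign condition is also necessary for boundedness, and the bound is attained. A second continued fraction gives a criterion for blow-up in the NLS equation itself. We show by an exact example that the published nonsingularity condition for $N=2$ is not sufficient. Finally, if the $c_j$ are positive and summable, the solutions of even and of odd order converge to global bounded solitons of infinite order.
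\end{abstract}

\section{Introduction}

Bender and Boettcher observed that a non-Hermitian Hamiltonian can have a real spectrum when it is invariant under combined parity and time reversal (\PT)~\cite{Bender}. For a Schr\"odinger operator this symmetry reads $V(x)=V^*(-x)$, and it can be realized by optical waveguides with balanced gain and loss~\cite{Optics}. In the integrable model of Ablowitz and Musslimani~\cite{AM},
\begin{equation}\label{NNLS}
\mi u_z(x,z)=u_{xx}(x,z)+2\varepsilon\,u(x,z)^2u^*(-x,z)\qquad(\varepsilon=\pm1),
\end{equation}
the field creates such a potential itself. Since this potential is complex, even soliton solutions can blow up. Hence an explicit solution formula has to be supplemented by a proof that its denominator has no real zero. We consider the defocusing case $\varepsilon=-1$.

Li and Xu found exponential dark and antidark solitons on the continuous wave (cw) $u_0=\rho\,\me^{2\mi\rho^2z+\mi\phi}$~\cite{LiXu}. Li, Xu and Meng then obtained rational solitons $u_N$ by the generalized Darboux transformation (DT)~\cite{LXM}. These depend on a sign $\sigma$ and on complex parameters $s_1,\dots,s_N$. They gave the exact nonsingularity condition for $N=1$ and stated one for $N=2$ without proof. Wen, Yan and Yang studied further low-order examples~\cite{WYY}. Xu et al.\ proved the determinant formula for all $N$ and derived the asymptotic solitons for $N\le4$~\cite{Xu21}. To our knowledge, neither a global regularity condition nor an amplitude bound has been proved for general $N$.

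In this paper, we obtain both from the expansion
\begin{gather}
\beta(\zeta)=\frac{\sigma}{2}\,\mathrm{arsinh}\,\zeta+\rho\,\zeta\sum_{j\ge1}\Im(s_j)\big(\sqrt{1+\zeta^2}-1\big)^{j-1},\label{beta}\\
\tanh\beta(\zeta)=\cfrac{\zeta}{c_1-\cfrac{\zeta^2}{c_2-\cdots-\cfrac{\zeta^2}{c_N}}}+O(\zeta^{2N+1}).\label{CF}
\end{gather}
If the $c_j$ have one sign, then $u_N$ is globally smooth and
\[
|u_N-(-1)^Nu_0|\le\rho\,|c_1+\dots+c_N|
\]
(Theorem~\ref{T1}). The $c_j$ can be prescribed freely, so this gives an explicit open set of regular solitons at every order. Along the nonlocal hierarchy, both the condition and the bound are exact (Theorem~\ref{T2}). We also prove a blow-up criterion for Eq.~\eqref{NNLS} (Theorem~\ref{T3}), correct the second-order condition of Ref.~\cite{LXM}, and construct solitons of infinite order (Theorem~\ref{T4}).

Our tools are classical: Stieltjes continued fractions~\cite{Stieltjes,Wall}, and a Hermitian form of the kind used in boundary interpolation by Pick functions~\cite{Loewner,ALY}. The hyperbolic tangent of a phase series is known to give the natural parameters of the Adler--Moser polynomials~\cite{dCV}. For the local focusing NLS equation, sharp amplitude formulas are known for rogue waves~\cite{Height} and finite-gap solutions~\cite{BT}. Rogue waves of infinite order arise there after a rescaling~\cite{BLM}, whereas our limit needs none.

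In Sect.~\ref{S2}, we reduce the generalized DT to a scalar interpolation problem. In Sect.~\ref{S3}, we state and prove the theorems. Sect.~\ref{S4} contains the conclusions.

\section{Generalized Darboux Transformation}\label{S2}

From now on $\rho=1$ and $\phi=0$. The general case follows on replacing $u(x,z)$ by $\rho\,\me^{\mi\phi}u(\rho x,\rho^2z)$ and $s_j$ by $\rho s_j$. With $q=u$ and $r=u^*(-x,z)$, Eq.~\eqref{NNLS} has the Lax pair $\Psi_x=U\Psi$, $\Psi_z=V\Psi$, where
\[
U=\begin{pmatrix}\lam&q\\ r&-\lam\end{pmatrix},\qquad
V=\begin{pmatrix}-2\mi\lam^2+\mi qr&-2\mi\lam q-\mi q_x\\ -2\mi\lam r+\mi r_x&2\mi\lam^2-\mi qr\end{pmatrix}.
\]
Let $U_0,V_0$ correspond to $u_0=\me^{2\mi z}$. Put
\[
\lam=\mi k,\qquad k=\tfrac12(w+w^{-1}),\qquad \zeta=\tfrac12(w-w^{-1}).
\]
The seed Lax pair is solved by
\[
\Phi(w)=\begin{pmatrix}\me^{\mi z}\\ -\mi\,\me^{-\mi z}/w\end{pmatrix}\me^{\mi\zeta\chi(k)},\qquad
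\chi(k)=\sum_{j=1}^{2N}t_j(2k)^{j-1},\qquad t_1=x,\quad t_2=z.
\]
Equation~\eqref{NNLS} corresponds to $t_3=\dots=t_{2N}=0$, which we call the \emph{physical plane}. Up to real linear combinations and a phase rotation, the other real variables $t_j$ are the times of the higher AKNS flows; see Ref.~\cite{CDLZ} for their nonlocal reductions. We never use the higher equations themselves. Write $t=(t_1,\dots,t_{2N})$ and $\hat t=(-t_1,t_2,-t_3,t_4,\dots)$.

Near $w=\sigma=\pm1$, the eigenfunction of Refs.~\cite{LXM,Xu21} is, up to a scalar factor,
\[
\Psi_1=\zeta^{-1}\big[\Phi(w)\me^{\mi\zeta s}-\Phi(1/w)\me^{-\mi\zeta s}\big],\qquad s=\sum_{j\ge1}s_j(\sigma k-1)^{j-1}.
\]
It is holomorphic in $\lam$ near $\mi\sigma$. Its partner is $\bar\Psi_1(t,\lam)=J\Psi_1^*(\hat t,\lam^*)$, with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The Darboux matrix $T=\lam^NI+T_1\lam^{N-1}+\dots+T_N$ is defined by
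\begin{equation}\label{Tcond}
T\Psi_1=O\big((\lam-\mi\sigma)^N\big),\qquad T\bar\Psi_1=O\big((\lam+\mi\sigma)^N\big).
\end{equation}
For each row of $T$ these are $2N$ linear equations. Let $\tau(t)$ be their determinant. The generalized DT~\cite{Matveev,GLL,LXM,Xu21} states that, wherever $\tau\ne0$,
\begin{equation}\label{DT}
T_x+TU_0=UT,\quad T_z+TV_0=VT,\quad q=u_0-2(T_1)_{12},\quad r=u_0^*+2(T_1)_{21}.
\end{equation}
Uniqueness in Eq.~\eqref{Tcond} gives $T(t,\lam)=JT^*(\hat t,\lam^*)J^{-1}$, and hence $r(t)=q^*(\hat t)$. The $N$th-order rational solution is $u_N=q$. It solves Eq.~\eqref{NNLS} in the physical plane.

We use the following notation. The coefficient of $\zeta^m$ in a series $G$ is $[\zeta^m]G$, and $\bar G$ is the series with conjugated coefficients. We call $G$ \emph{$n$-even} if its coefficients of $\zeta,\zeta^3,\dots,\zeta^{2n-1}$ vanish. This property is preserved by sums, products, conjugation and odd changes of variable. Set
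\begin{gather*}
\omega=\zeta+\sqrt{1+\zeta^2},\qquad w_+=\omega,\qquad w_-=-1/\omega,\\
\gamma_\pm(\zeta)=\zeta\Big[\chi\big(\pm\sqrt{1+\zeta^2}\big)\pm\sigma\sum_{j\ge1}\Re(s_j)\big(\sqrt{1+\zeta^2}-1\big)^{j-1}\Big].
\end{gather*}
Thus $\zeta$ is a local coordinate at $w=\pm1$, and $\zeta\to-\zeta$ sends $w_\pm$ to $1/w_\pm$. The series $\gamma_\pm$ are real and odd. Let $\mathcal P$ be the space of Laurent polynomials $p=\sum_{j=-N}^Np_jw^j$, and put
\[
F_\pm(\zeta)=\omega^{\pm1/2}\,p(w_\pm)\,\me^{\mi\gamma_\pm}.
\]
We call $p$ \emph{admissible} at $t$ if both $F_+\me^{-\beta}$ and $F_-\me^{-\beta}$ are $N$-even.

\begin{lemma}\label{L1}
Up to a nonzero constant, $\tau$ is the determinant of the $2N$ admissibility conditions on the subspace $p_N=0$. If $\tau(t)\neq0$, the admissible $p$ is unique up to a factor, and $u_N/u_0=p_{-N}/p_N$.
\end{lemma}

\begin{proof}
To a row $(A,B)$ of polynomials in $\lam$, with $\deg A\le N$ and $\deg B<N$, assign $p=A-\mi\,\me^{-2\mi z}B/w$. This is a bijection onto $\mathcal P$, and $\deg A<N$ means $p_N=0$. We have $(A,B)\Phi(w)=\me^{\mi z}p(w)\me^{\mi\zeta\chi}$. For real $w$ near $\sigma$ and $w'=-1/w$, conjugation gives
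\[
\bar\Psi_1=-\mi\zeta^{-1}\big[w'\Phi(w')\me^{-\mi\zeta s^*}-w'^{-1}\Phi(1/w')\me^{\mi\zeta s^*}\big].
\]
By Eq.~\eqref{beta}, $\me^{-\zeta\,\Im s}=\omega^{\sigma/2}\me^{-\beta}$. Hence $(A,B)\Psi_1$ and $(A,B)\bar\Psi_1$ are constant multiples of $\me^{\mi z}\zeta^{-1}$ times the odd parts of $F_{\sigma}\me^{-\beta}$ and $F_{-\sigma}\me^{-\beta}$, respectively. Since $\lam\mp\mi$ has order $\zeta^2$, Eq.~\eqref{Tcond} is equivalent to admissibility. The powers of $\me^{\mi z}$ cancel in the determinant. For the first row of $T$,
\[
p_N=(\mi/2)^N,\qquad p_{-N}=(\mi/2)^N\big[1-2\me^{-2\mi z}(T_1)_{12}\big].\qedhere
\]
\end{proof}

\begin{lemma}\label{L2}
{\rm(i)} As $y\to\infty$, the exterior product of the linear forms $G\mapsto[\zeta^{2j-1}](\me^{\mi y\zeta}G)$, $1\le j\le N$, divided by $y^{N(N+1)/2}$, tends to a nonzero multiple of the exterior product of the forms $G\mapsto[\zeta^m]G$, $0\le m<N$.

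{\rm(ii)} $\tau$ is a polynomial of degree $N(N+1)$ in $x$, and $u_N\to(-1)^Nu_0$ as $|x|\to\infty$.

{\rm(iii)} $qr=1-\partial_x^2\log\tau$. If $\tau(t)=0$ at a real $t$, then $u_N$ is unbounded, as a function of $x$, near $t$ or near $\hat t$.
\end{lemma}

\begin{proof}
(i) The $j$th form is $\sum_m(\mi y)^{2j-1-m}[\zeta^m]G/(2j-1-m)!$. In the product, the term with indices $m_1<\dots<m_N$ carries the power $y^{N^2-\sum m_i}$. The highest power occurs only for the indices $0,\dots,N-1$. Its coefficient is proportional to $\det[1/(2j-1-m)!]$, which is a nonzero multiple of the Vandermonde determinant of $1,3,\dots,2N-1$.

(ii) Apply (i) with $y=x$ at both points. The limiting conditions say that $p$ vanishes to order $N$ at $w=\pm1$. Their only solutions in $\mathcal P$ are the multiples of $\zeta^N$, for which $p_{-N}/p_N=(-1)^N$.

(iii) Write $\Psi_1=(f,g)^{\rm T}$. The columns of $\tau$ consist of the Taylor coefficients of $\lam^jf$ and $\lam^jg$, $0\le j<N$, and of their partners. Differentiating the columns with the seed Lax pair and using Eq.~\eqref{Tcond}, we get $\partial_x\log\tau=(T_1)_{22}-(T_1)_{11}$. The coefficient of $\lam^{N-1}$ in the first relation of Eq.~\eqref{DT} gives $\partial_x(T_1)_{11}=-\partial_x(T_1)_{22}=(qr-1)/2$. This proves the identity. A zero of $\tau$ is therefore a double pole of $qr=u_N(t)u_N^*(\hat t)$.
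\end{proof}

\begin{lemma}\label{L3}
{\rm(i)} If $G(0)\ne0$ and $G\bar G$ is $N$-even, then $G\me^{\mi\gamma}$ is $N$-even for a real odd series $\gamma$ that depends continuously on $G$.

{\rm(ii)} Let $p\in\mathcal P$ with $p(\pm1)\ne0$. If $|w|\,p\bar p\,\me^{-2\beta}$ is $N$-even for both $w=w_\pm(\zeta)$, then $p$ is admissible at some $t\in\R^{2N}$.
\end{lemma}

\begin{proof}
Write $G=G(0)\me^{\ell+\mi\theta}$ with real series $\ell,\theta$. Then $\ell$ is $N$-even, and we take $-\gamma$ to be the odd part of $\theta$. For (ii), apply this to $G=\omega^{\pm1/2}p(w_\pm)\me^{-\beta}$. Prescribing $\gamma_\pm$ modulo $\zeta^{2N+1}$ means prescribing $N$ real Taylor coefficients of $\chi$ at each of $k=\pm1$. Hermite interpolation does this with a real $\chi$ of degree less than $2N$.
\end{proof}

\section{Rational Solitons on a cw Background}\label{S3}

\subsection{Regularity and amplitude at arbitrary order}

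The coefficients in Eq.~\eqref{CF} are computed as follows. Let $Y_0=\tanh\beta$ and $d_j=Y_j'(0)$. As long as $d_j\ne0$, put
\[
c_{j+1}=1/d_j,\qquad Y_{j+1}=c_{j+1}/\zeta-1/Y_j .
\]
Each $Y_j$ is a real odd power series. We call the parameters \emph{definite} if $c_1,\dots,c_N$ exist and have one sign. Any nonzero real numbers $c_1,\dots,c_N$ determine $\Im(s_1),\dots,\Im(s_N)$ through Eqs.~\eqref{beta} and~\eqref{CF}.

If $\tanh\beta=\sum_j m_j\zeta^{2j+1}$, then $c_1,\dots,c_N>0$ is equivalent to the positive definiteness of the Hankel matrices $(m_{i+j})_{0\le i,j\le(N-1)/2}$ and $(m_{i+j+1})_{0\le i,j\le(N-2)/2}$~\cite{Wall}. Negative $c_j$ correspond to replacing $m_j$ by $-m_j$.

\begin{theorem}\label{T1}
Let the parameters be definite, let $\Re(s_j)$ be arbitrary, and put $C=c_1+\dots+c_N$. Then $\tau$ has no zero on $\R^{2N}$, and
\begin{equation}\label{bound}
|u_N-(-1)^Nu_0|\le|C| .
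\end{equation}
In particular, $u_N$ is a globally smooth and bounded solution of Eq.~\eqref{NNLS}.
\end{theorem}

\begin{proof}
\emph{Step 1: the convergents.} Define
\begin{equation}\label{rec}
E_{-1}=1/\zeta,\qquad E_0=1,\qquad E_j=(-1)^{j-1}c_jE_{j-1}+\zeta^2E_{j-2}.
\end{equation}
For $j\ge0$, $E_j$ is a real monic polynomial of degree $j$, with $E_j(0)=\prod_{i=1}^j(-1)^{i-1}c_i\ne0$. The remainders $\Delta_j=E_j(\zeta)\me^{-\beta}-E_j(-\zeta)\me^{\beta}$ obey the same recurrence, with $\Delta_{-1}=2\zeta^{-1}\cosh\beta$ and $\Delta_0=-2\sinh\beta$. By induction, $\Delta_j=(-1)^{j+1}\zeta Y_j\Delta_{j-1}$. Thus
\[
\Delta_j=2\zeta^{2j+1}\prod_{i=0}^j(-1)^{i+1}d_i+O(\zeta^{2j+3}).
\]
Since $c_id_{i-1}=1$, it follows that
\begin{align}
E_j\me^{-2\beta}&=E_j(-\zeta)+O(\zeta^{2j+1}),\label{E1}\\
E_j^2\me^{-2\beta}&=E_j(\zeta)E_j(-\zeta)-2d_j\zeta^{2j+1}+O(\zeta^{2j+2}).\label{E2}
\end{align}
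These relations need only the existence of $c_1,\dots,c_j$, whatever their signs.

Next put $K=\frac12(E_N+\zeta E_{N-1})$ and $W=\frac12(E_N-\zeta E_{N-1})$. Then $K$ is monic of degree $N$, and $\deg W<N$. Equation~\eqref{rec} can be written as
\[
E_j-\zeta E_{j-1}=(-1)^{j-1}c_jE_{j-1}-\zeta(E_{j-1}-\zeta E_{j-2}).
\]
Induction then gives $[\zeta^{N-1}]W=(-1)^{N-1}C/2$. By Eq.~\eqref{E1},
\begin{equation}\label{KW}
K\me^{-2\beta}=W(-\zeta)+O(\zeta^{2N}),\qquad W\me^{-2\beta}=K(-\zeta)+O(\zeta^{2N}).
\end{equation}

\emph{Step 2: a Hermitian form.} On polynomials of degree at most $N$, let
\[
L(a,b)=-[\zeta^{2N-1}]\big(a\bar b\,\me^{-2\beta}\big).
\]
The monic polynomials $P_j=\zeta^{N-1-j}E_j$, $0\le j<N$, vanish to distinct orders at $0$. Together with $K$ they form a basis. We have $L(P_i,P_j)=-[\zeta^{i+j+1}](E_iE_j\me^{-2\beta})$, so Eqs.~\eqref{E1}--\eqref{KW} give
\begin{equation}\label{orth}
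L(P_i,P_j)=\frac{2\delta_{ij}}{c_{j+1}},\qquad L(K,P_j)=0,\qquad L(K,K)=-\frac C2 .
\end{equation}

\emph{Step 3: admissible polynomials are null vectors.} Every $p\in\mathcal P$ has a unique representation
\begin{equation}\label{ab}
p=a(\zeta)+\frac{b(\zeta)}w,\qquad a=\alpha K+\sum_{j<N}a_jP_j,\qquad b=\sum_{j<N}b_jP_j .
\end{equation}
Here $p_N=2^{-N}\alpha$ and $p_{-N}=(-2)^{-N}(\alpha-2\sum b_j)$. For real $\zeta$,
\[
|F_+|^2+|F_-|^2=\omega|a+b/\omega|^2+\omega^{-1}|a-\omega b|^2=2\sqrt{1+\zeta^2}\,\big(|a|^2+|b|^2\big).
\]
If $p$ is admissible, then $(a\bar a+b\bar b)\me^{-2\beta}$ is therefore $N$-even. Hence $L(a,a)+L(b,b)=0$, that is,
\begin{equation}\label{energy}
\sum_{j=0}^{N-1}\frac{|a_j|^2+|b_j|^2}{|c_{j+1}|}=\frac{|C|}{4}\,|\alpha|^2 .
\end{equation}
If $p_N=0$, this forces $p=0$, so $\tau\neq0$ by Lemma~\ref{L1}. For $\alpha=1$ we have $(-1)^Nu_N/u_0=1-2\sum b_j$. The Cauchy--Schwarz inequality and Eq.~\eqref{energy} give $\sum|b_j|\le|C|/2$, which proves Eq.~\eqref{bound}.
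\end{proof}

\subsection{Exactness along the hierarchy}

\begin{theorem}\label{T2}
The function $u_N$ is bounded on $\R^{2N}$ if and only if the parameters are definite. In that case,
\[
\max_{t\in\R^{2N}}|u_N-(-1)^Nu_0|=|C|,\qquad \sup_{t\in\R^{2N}}|u_N|=1+|C| .
\]
\end{theorem}

\begin{proof}
Suppose first that the parameters are definite. Take $p=K+\me^{\mi\theta}W/w$ with real $\theta\notin\pi\mathbb Z$. Then $p(\pm1)=\frac12E_N(0)(1\pm\me^{\mi\theta})\neq0$. By Eq.~\eqref{KW},
\[
w\,p\bar p\,\me^{-2\beta}=wK(\zeta)W(-\zeta)+w^{-1}W(\zeta)K(-\zeta)+2\cos\theta\,W(\zeta)W(-\zeta)+O(\zeta^{2N}).
\]
The explicit part is invariant under $w\to1/w$. By Lemma~\ref{L3}, $p$ is admissible at some real $t$. At that point $(-1)^Nu_N/u_0=1+(-1)^NC\me^{\mi\theta}$. Together with Theorem~\ref{T1}, this gives both formulas.

Now suppose that the parameters are not definite. Let $n\le N-1$ be the first index with $d_n=0$ or $d_nd_0<0$. Choose $\nu_0,\dots,\nu_n\ge0$, not all zero, with $\sum\nu_jd_j=0$, and put
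\begin{equation}\label{D}
D=\sum_{j=0}^n\nu_j\,\zeta^{2(N-1-j)}E_j^2 .
\end{equation}
This polynomial is nonnegative on $\R$ and has degree exactly $2N-2$. By Eq.~\eqref{E2}, $D\me^{-2\beta}$ is $N$-even.

By Hermite interpolation, there is a real Laurent polynomial $R^0$, with exponents in $[-2N,2N]$, such that $|w_\pm|R^0(w_\pm)=\me^{2\beta}+O(\zeta^{2N})$. Consider
\[
R=(1+w^{-2})D(\zeta)+\delta\,\zeta^{2N}+\delta'R^0,\qquad \delta,\delta'>0 .
\]
Because $|w_\pm|(1+w_\pm^{-2})=2\sqrt{1+\zeta^2}$, the series $|w|R\,\me^{-2\beta}$ is $N$-even at both points.

The sum of the first two terms of $R$ has positive coefficients of $w^{\pm2N}$, and it is positive for real $w\ne0,\pm1$. Also $R^0(\pm1)=1$. So for $\delta'$ small enough, depending on $\delta$, the polynomial $w^{2N}R$ has degree $4N$ and is positive on $\R$. Therefore $R=p\bar p$ with $p\in\mathcal P$, and by Lemma~\ref{L3} this $p$ is admissible at some real $t$.

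If $\tau(t)=0$, then $u_N$ is unbounded by Lemma~\ref{L2}. Otherwise $|u_N(t)|^2=[w^{-2N}]R\big/[w^{2N}]R$. The first term of $R$ contains $w^{-2N}$ but not $w^{2N}$, so this ratio is arbitrarily large when $\delta'\ll\delta\ll1$.
\end{proof}

\subsection{Blow-up in the physical plane}

A necessary condition for Eq.~\eqref{NNLS} alone has the same form in a different variable. Let $\tilde c_j$ be the coefficients of the continued fraction~\eqref{CF} for $\tanh\beta$, expanded in
\[
\eta=\frac{\omega-1}{\omega+1}=\frac{\zeta}{1+\sqrt{1+\zeta^2}}
\]
instead of $\zeta$.

\begin{theorem}\label{T3}
Fix $\Im(s_1),\dots,\Im(s_N)$ so that $\tilde c_1,\dots,\tilde c_N$ exist and take both signs. Then, for some choice of $\Re(s_1),\dots,\Re(s_N)$, the solution $u_N$ of Eq.~\eqref{NNLS} is singular at a finite point $(x,z)$.
\end{theorem}

\begin{proof}
Take $z=0$ and a real odd series $\gamma$. For each $x$, the $\Re(s_j)$ can be chosen so that $\gamma_+=\gamma$ and $\gamma_-=2x\zeta-\gamma$ modulo $\zeta^{2N+1}$. By Lemma~\ref{L2}(i), as $x\to\infty$ the conditions at $w=-1$ tend to the requirement that $p$ vanish there to order $N$. With $p_N=0$, this means that $\omega^{1/2}p(\omega)=(\omega^{1/2}+\omega^{-1/2})^{2N-1}\Pi(\eta)$ for a polynomial $\Pi$ of degree less than $N$. The prefactor is even. Hence, locally uniformly in the coefficients of $\gamma$, $x^{-N(N+1)/2}\tau$ tends to a nonzero constant times
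\[
\Theta=\det\big([\eta^{2j-1}]\,\eta^m\me^{S}\big)_{1\le j\le N,\;0\le m<N},\qquad S=-\beta+\mi\gamma=\sum_j S_j\eta^{2j-1}.
\]
Only one entry contains $S_N$. Thus $\Theta=\Theta_1S_N+\Theta_2$, where $\Theta_1$ and $\Theta_2$ depend only on $S_1,\dots,S_{N-1}$. We shall find a zero of $\Theta$ that survives small perturbations.

Let $y_0=[\eta^{2N-1}]\beta$, and let $\beta^y$ be $\beta$ with this coefficient replaced by a nearby number $y$. Form $D^y$ as in Eq.~\eqref{D}, in the variable $\eta$ and with $n=N-1$. Both signs occur among the $\tilde c_j$, so all weights $\nu_j$ can be taken positive and continuous in $y$. Then $D^y>0$ on $\R$ and $\deg D^y=2N-2$.

Write $D^y=\Pi^y\bar\Pi^y$, where $\Pi^y$ is continuous in $y$ and has all its zeros in the upper half-plane. Lemma~\ref{L3}(i) gives real odd series $\gamma^y$, continuous in $y$, such that $\Pi^y\me^{-\beta^y+\mi\gamma^y}$ is $N$-even. So $\Theta=0$ at $S=-\beta^y+\mi\gamma^y$.

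We claim that $\Theta_1\ne0$ there. Otherwise $\Theta$ would also vanish for a different value of $S_N$, with a kernel polynomial $\Pi\neq0$. Then
\[
\Pi(\eta)\Pi^y(-\eta)-\Pi(-\eta)\Pi^y(\eta)=O(\eta^{2N-1}).
\]
The left side has degree at most $2N-2$, so it is zero. Since $\Pi^y(\eta)$ and $\Pi^y(-\eta)$ are coprime, $\Pi$ is a constant multiple of $\Pi^y$. But $\Pi^y(0)\neq0$, so $\Pi^y$ satisfies the last condition for only one value of $S_N$. This contradiction proves the claim.

Now return to the true $\beta$ and take $\gamma=\gamma^y+h\eta^{2N-1}$ with $h$ real. Then $\Theta=\Theta_1\cdot(y-y_0+\mi h)$. This function has winding number one along a small circle about $(y,h)=(y_0,0)$. For large $x$, so does $\tau$. Hence $\tau$ vanishes inside the circle, and Lemma~\ref{L2}(iii) applies.
\end{proof}

\subsection{First- and second-order rational soliton solutions}

Put $\beta_1=\Im(s_1)+\sigma/2$. For $N=1$, the physical plane is all of $\R^{2N}$. Theorem~\ref{T2} recovers the condition $\beta_1\ne0$ of Ref.~\cite{LXM} and gives $\max|u_1+u_0|=1/|\beta_1|$.

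For $N=2$, put $Q=2\,\Im(s_1)^3+3\sigma\,\Im(s_1)^2-3\,\Im(s_2)$. Then
\[
\tanh\beta=\beta_1\zeta-\frac{2Q+3\beta_1}{12}\zeta^3+\dots=2\beta_1\eta-\frac{4Q}{3}\eta^3+\cdots .
\]
By Theorem~\ref{T1},
\begin{equation}\label{N2}
\beta_1Q<-\tfrac32\beta_1^2\quad\Longrightarrow\quad
|u_2-u_0|\le\frac1{|\beta_1|}+\frac{12\beta_1^2}{|2Q+3\beta_1|}.
\end{equation}
The five second-order examples plotted in Ref.~\cite{LXM} all satisfy this hypothesis, so they are indeed globally regular. By Theorem~\ref{T3}, $\beta_1Q>0$ leads to a singularity for some real parts.

Reference~\cite{LXM} states that $u_2$ is nonsingular if and only if $\beta_1Q<0$. That inequality is exactly $\tilde c_1\tilde c_2>0$, and we now show that it is not sufficient.

For $p_2=0$, write $p=a+b/w$ with linear $a,b$, and put $X=a+b$ and $Z=a-b$. Up to an even factor, $\omega^{\pm1/2}p(w_\pm)$ equal $X+\eta Z$ and $Z-\eta X$, where $\eta=\zeta/2-\zeta^3/8+\cdots$. Let $\tanh(-\beta+\mi\gamma_\pm)=y_\pm\zeta+n_\pm\zeta^3+\cdots$. With $X=X_0+X_1\zeta$ and $Z=Z_0+Z_1\zeta$, the admissibility conditions are
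\begin{align*}
X_1+\tfrac12Z_0+y_+X_0&=0,& -\tfrac18Z_0+\tfrac12y_+Z_1+n_+X_0&=0,\\
Z_1-\tfrac12X_0+y_-Z_0&=0,& \tfrac18X_0-\tfrac12y_-X_1+n_-Z_0&=0 .
\end{align*}
Eliminating $X_1$ and $Z_1$, we find that $\tau=0$ if and only if
\begin{equation}\label{tau2}
(8n_++2y_+)(8n_-+2y_-)+(1+4y_+y_-)^2=0 .
\end{equation}
Choose
\[
\sigma=1,\qquad s_1=0,\qquad s_2=\frac1{12}+\frac{(1+\mi)m}{4},\qquad m=\frac{3\sqrt3-5}{2}>0 .
\]
Then $\beta_1Q=-3m/8<0$. At $(x,z)=(3/4,1/8)$ we have
\[
y_+=-\tfrac12+\mi,\qquad y_-=-\tfrac12+\tfrac\mi2,\qquad 8n_\pm=\tfrac23-m\pm\mi\big(\tfrac43+m\big)-\tfrac83y_\pm^3 .
\]
Therefore
\[
8n_++2y_+=(m+4)(\mi-1),\qquad 8n_-+2y_-=-(m+1)(1+\mi),\qquad 1+4y_+y_-=-3\mi .
\]
The left side of Eq.~\eqref{tau2} equals $2(m+4)(m+1)-9=0$. By Lemma~\ref{L2}, this solution is singular at $z=1/8$, although it satisfies the published condition.

\subsection{Solitons of infinite order}

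For a positive sequence $(c_j)$, Theorem~\ref{T2} shows that the maximal amplitudes stay bounded as $N\to\infty$ exactly when $\sum c_j<\infty$. This is Stieltjes' criterion for the moment problem of $(m_j)$ on the half-line to be indeterminate~\cite{Stieltjes}. In that case the solutions themselves have limits.

\begin{theorem}\label{T4}
Let $c_j>0$ and $C=\sum_{j\geq1}c_j<\infty$, and let all $\Im(s_j)$ be determined by the $c_j$. Choose the $\Re(s_j)$ so that $\sum_j\Re(s_j)\epsilon^{j-1}$ has a positive radius of convergence. Then, in the physical plane, $u_{2n}$ and $u_{2n+1}$ converge locally uniformly, with all derivatives, to global solutions $u^{\rm ev}$ and $u^{\rm od}$ of Eq.~\eqref{NNLS}. These have bounded derivatives of all orders and satisfy
\[
|u^{\rm ev}-u_0|\le C,\qquad |u^{\rm od}+u_0|\le C .
\]
Neither limit equals $\pm u_n$ for any finite $n\ge0$ and any parameters.
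\end{theorem}

\begin{proof}
\emph{Step 1: uniform bounds.} The functions $\varphi_j=E_j/\zeta^j$ satisfy $\varphi_{-1}=\varphi_0=1$ and
\[
\varphi_j=\varphi_{j-2}+(-1)^{j-1}c_j\zeta^{-1}\varphi_{j-1}.
\]
By induction,
\begin{equation}\label{phi}
|\varphi_j|\le\prod_{i\ge1}\Big(1+\frac{c_i}{|\zeta|}\Big),\qquad
\varphi_j(\zeta)\varphi_{j-1}(-\zeta)+\varphi_j(-\zeta)\varphi_{j-1}(\zeta)=2 .
\end{equation}
Fix the parity of $N$. Summability then gives $\varphi_N\to\varphi$ and $\varphi_{N-1}\to\psi$, where $\varphi$ and $\psi$ are entire functions of $1/\zeta$.

Let $H_N=p/\zeta^N$, where $p$ is admissible and $\alpha=1$. Then $H_N(\infty)=1$ and $H_N(0)=(-1)^Nu_N/u_0$. Equation~\eqref{energy} gives $\sum|a_j|\le C/2$ and $\sum|b_j|\le C/2$. By Eqs.~\eqref{ab} and~\eqref{phi}, $H_N$ is bounded on compact subsets of the $w$-sphere minus $\{\pm1\}$, uniformly in $N$, $x$ and $z$.

The same holds for $M_N=T/(\mi\zeta)^N$. Indeed, its first row is a linear combination of $H_N(w)$ and $H_N(1/w)$, and its second row follows from the symmetry of $T$. So each Laurent coefficient of $M_N$ at $\lam=\infty$ is uniformly bounded. The equation $\partial_xM_N=UM_N-M_NU_0$ expresses every $x$-derivative of $u_N$ as a polynomial in these coefficients and $\me^{\pm2\mi z}$. By Eq.~\eqref{NNLS}, all derivatives of $u_N$ are therefore uniformly bounded. It remains to prove pointwise convergence.

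\emph{Step 2: convergence.} Fix $(x,z)$. The series $\gamma_\pm$ converge on a disc independent of $N$. Let $F$ be $F_+$ or $F_-$, and put $f=F/\zeta^N$. Admissibility and Eq.~\eqref{E1} give
\[
F(\zeta)E_j(-\zeta)-F(-\zeta)E_j(\zeta)=O(\zeta^{2j+1}),\qquad j=N-1,\,N .
\]
Hence $f(\zeta)\varphi_N(-\zeta)-f(-\zeta)\varphi_N(\zeta)$ and $f(\zeta)\varphi_{N-1}(-\zeta)+f(-\zeta)\varphi_{N-1}(\zeta)$ are holomorphic at $\zeta=0$.

By Montel's theorem, every subsequence of $H_N$ has a further subsequence converging to some $H$. Put $f=\omega^{\pm1/2}\me^{\mi\gamma_\pm}H(w_\pm)$. Uniform convergence on a small circle shows that
\begin{equation}\label{AB}
\mathcal A=f(\zeta)\varphi(-\zeta)-f(-\zeta)\varphi(\zeta),\qquad
\mathcal B=f(\zeta)\psi(-\zeta)+f(-\zeta)\psi(\zeta)
\end{equation}
are holomorphic at $\zeta=0$. For two such limits $H^{(1)}$ and $H^{(2)}$, Eq.~\eqref{phi} yields
\[
\mathcal A^{(1)}\mathcal B^{(2)}-\mathcal A^{(2)}\mathcal B^{(1)}=2\big[H^{(1)}(w)H^{(2)}(1/w)-H^{(1)}(1/w)H^{(2)}(w)\big].
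\]
The bracket is thus holomorphic at $w=\pm1$, and so on the whole sphere. It is constant and changes sign under $w\to1/w$, so it vanishes. Evaluation at $w=\infty$ gives $H^{(1)}(0)=H^{(2)}(0)$. Therefore $u_N(x,z)$ converges along the chosen parity.

\emph{Step 3: the order is not finite.} By the recurrence, for each $l$ the coefficients $[\zeta^{-l}]\varphi_N$ have a fixed sign along the chosen parity. Their moduli are nondecreasing, and nonzero for $N\ge l$. So $\varphi$ is not a polynomial in $1/\zeta$. By Eq.~\eqref{phi}, it has exponential type zero. Hadamard's factorization theorem then shows that its zeros accumulate at $\zeta=0$.

Set $z=0$ and pass to a subsequence along which $M_N$ converges at $x=0$. By its differential equation, $M_N$ converges for all $x$, say to $M$. Then $M\Phi(w)$ solves the limiting equation $\Psi_x=U\Psi$. It is $O(|\me^{\mi\zeta x}|)$, and its first component is $H(x,w)\me^{\mi\zeta x}$.

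Suppose that the limiting potential equals $\pm u_n$. The Darboux matrix of $u_n$ gives another solution, after a sign change of the second component if necessary. It equals $\me^{\mi\zeta x}$ times a vector that is rational in $x$ and $w$, with first component $H^\circ(x,w)\not\equiv0$. The Wronskian of the two solutions is independent of $x$. For $\Im\zeta\ne0$ it decays at one end of the line, so it is zero. Thus $H=\varkappa(w)H^\circ$, where $\varkappa\not\equiv0$ is independent of $x$ and holomorphic in a punctured neighbourhood of $w=1$.

The function $f^\circ(x,\zeta)=\omega^{1/2}\me^{\mi\gamma_+}H^\circ(x,\omega)$ is meromorphic at $\zeta=0$. By Eq.~\eqref{AB},
\[
f^\circ(x,\zeta)\,\varkappa(\omega)\varphi(-\zeta)-f^\circ(x,-\zeta)\,\varkappa(1/\omega)\varphi(\zeta)
\]
is holomorphic there for every $x$. The ratio $f^\circ(x,\zeta)/f^\circ(x,-\zeta)$ is $\me^{2\mi\zeta x}$ times a rational function of $x$, so it is not constant in $x$. Using two values of $x$, we can solve for $\varkappa(\omega)\varphi(-\zeta)$ and conclude that it is meromorphic at $\zeta=0$. This is impossible, because it is not identically zero and its zeros accumulate there.
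\end{proof}

\section{Conclusions}\label{S4}

We have shown that a Stieltjes continued fraction controls the rational solitons of the defocusing nonlocal NLS model at every order. Coefficients of one sign give a globally smooth solution, and their sum bounds its deviation from the cw background. Along the nonlocal hierarchy this condition is necessary and sufficient for boundedness, and the supremum of $|u_N|$ is exactly $\rho(1+|c_1+\dots+c_N|)$. Positive summable coefficients produce global bounded solitons of infinite order.

For Eq.~\eqref{NNLS} alone and $N\ge2$, Theorems~\ref{T1} and~\ref{T3} leave a gap, and we do not claim that the amplitude bound is always attained in the physical plane. For $N=2$ the gap is $-\frac32\beta_1^2\le\beta_1Q\le0$. Our example shows that its interior contains singular solutions, so the earlier second-order condition has to be strengthened. The exact regularity boundary inside this gap remains open.

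\end{document}
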